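\documentclass{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{trm}{Theorem}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lem}[trm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\inv}{^{-1}}

\title{Lie metabelian symmetric elements in group rings with an arbitrary group involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative ring whose characteristic does not divide $32$, for example any field of characteristic other than $2$. We determine all groups $G$ and all involutions of $G$ for which the symmetric elements of $RG$ form a Lie metabelian set. The classification also holds in the five excluded characteristics if $G$ has no non-trivial normal $2$-subgroup, and it fails in each of them without this assumption.
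\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a non-zero commutative ring with identity and let $G$ be a group with an involution $*$, that is, an anti-automorphism whose square is the identity. The linear extension of $*$ is an involution of the group ring $RG$. An element $\alpha$ is symmetric if $\alpha^*=\alpha$ and anti-symmetric if $\alpha^*=-\alpha$, and $RG^+$ denotes the set of symmetric elements. The involution $g^*=g\inv$ is called classical. By a theorem of Amitsur \cite{A}, an identity on the symmetric elements forces an identity on the whole ring, so one expects the Lie identities of $RG^+$ to restrict $G$ severely.

Lie nilpotence of $RG^+$ was studied in \cite{GPS} and Lie solvability in \cite{LSS}, in both cases for groups without $2$-elements. Commutativity of $RG^+$ was settled by Jespers and Ruiz Mar\'{\i}n \cite{JR} in characteristic other than $2$. The non-abelian groups that occur are the \emph{SLC-groups}: the centre $\z(G)$ has index $4$, so that $G'=\{1,c\}$, and $g^*=g$ for central $g$ while $g^*=cg$ for non-central $g$.

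Levin and Rosenberger described the Lie metabelian group rings \cite{LR1} and began the study of this identity on $RG^+$ \cite{LR2}. Catino, Lee and Spinelli \cite{CLS} considered arbitrary involutions of torsion groups without $2$-elements, over fields of characteristic other than $2$ and $3$. They proved that $RG^+$ is then Lie metabelian only if $G$ is abelian. Broche, del R\'{\i}o and Ruiz \cite{BRR} gave a classification for arbitrary groups, for the classical involution in characteristic $0$. The parallel problem for anti-symmetric elements is treated in \cite{LS,B}, again without $2$-elements.

The aim of this paper is to extend the theorem of \cite{BRR} to every group involution and to positive characteristic. Our main result is the following.

\begin{trm}\label{Main}
Let $R$ be a commutative ring of characteristic $n$ and let $G$ be a non-abelian group with an involution $*$. Assume that $n$ does not divide $32$, or that $G$ has no non-trivial normal $2$-subgroup. Then $RG^+$ is Lie metabelian if and only if one of the following conditions holds:
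\begin{enumerate}
\item $G$ has an abelian subgroup $A$ of index $2$ with $a^*=a$ for all $a\in A$.
\item $G$ has an abelian subgroup $A$ of index $2$ with $a^*=x\inv ax$ for all $a\in A$ and $x\in G\setminus A$.
\item $\z(G)$ has index $4$ and $z^*=z$ for all $z\in\z(G)$.
\item $n=3$ and $G'$ is central of order $3$.
\item $n=3$ and $G$ has a central subgroup $\GEN{t}$ of order $3$ such that $t^*=t\inv$ and $G/\GEN{t}$ is an SLC-group.
\item $n=3$ and $G$ has a normal subgroup $\GEN{t}$ of order $3$ such that $t^*=t$, $C_G(t)$ is abelian and $G/\GEN{t}$ is an SLC-group.
\item $n\in\{6,12\}$ and $G=\GEN{t}\times H$, where $t$ has order $3$, $t^*=t\inv$ and $H=H^*$ is an SLC-group.
\end{enumerate}
\end{trm}

The answer is thus complete over every field of characteristic other than $2$, and in every characteristic for groups without elements of order $2$. The groups in (4) are those of \cite{LR1}. An example of (5) is $C_3\times Q_8$ with the classical involution. An example of (6) is the non-trivial semidirect product $C_3\rtimes Q_8$, with $*$ fixing the elements of $C_3$ and inverting those of $Q_8$.

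For the classical involution, (1) says that $A$ is an elementary abelian $2$-group, (2) says that $x$ inverts $A$ (and so $x^4=1$), and (3) says that $\z(G)$ is an elementary abelian $2$-group of index $4$. Together with the abelian groups, these are the groups found in \cite{BRR}. Condition (6) cannot occur, and the SLC-groups are the Hamiltonian $2$-groups. Hence Theorem~\ref{Main} takes the following form.

\begin{cor}
Let $*$ be the classical involution and suppose that $n$ does not divide $32$. Then $RG^+$ is Lie metabelian if and only if $\Z G^+$ is Lie metabelian, or $n=3$ and $G'$ is central of order $3$, or $n\in\{3,6,12\}$ and $G$ is the direct product of $C_3$ and a Hamiltonian $2$-group.
\end{cor}

We do not obtain a classification when $n$ divides $32$ and the largest normal $2$-subgroup $O_2(G)$ is non-trivial. The next result restricts $G$ in that case. It also shows that none of the five characteristics can be removed from the hypothesis of Theorem~\ref{Main}.

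\begin{trm}\label{Two}
Let $R$ have characteristic $2$, $4$, $8$, $16$ or $32$.
\begin{enumerate}
\item[(a)] If $RG^+$ is Lie metabelian then $G/O_2(G)$ is abelian or satisfies one of the conditions (1)--(3) of Theorem~\ref{Main}.
\item[(b)] If $G=Q_8\times C_4$, with the classical involution, then $RG^+$ is Lie metabelian but $G$ satisfies none of the conditions of Theorem~\ref{Main}.
\end{enumerate}
\end{trm}

The proof in \cite{BRR} compares the supports of explicit double brackets. We use instead a reduction to finite groups and their representations, and we do not rely on the classification in \cite{BRR}.

\section{Preliminaries and notation}

We write $g^h=h\inv gh$ and $(g,h)=g\inv h\inv gh$ in a group, and $[a,b]=ab-ba$ in a ring. A subset $X$ of a ring is Lie metabelian if $[[a,b],[c,d]]=0$ for all $a,b,c,d\in X$. The bracket of two symmetric elements is anti-symmetric.

A subgroup $H$ of $G$ is \emph{invariant} if $H^*=H$. Invariant subgroups, and quotients by invariant normal subgroups, carry the induced involution. We say that $G$ has \emph{type} $(i)$ if it satisfies condition $(i)$ of Theorem~\ref{Main} with the restriction on $n$ deleted. Abelian groups have type (0).

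An element $g\in G$ is \emph{inverted} if $g^*=g\inv$, and \emph{pure} if it is symmetric or inverted. If $g$ is pure then $g+g\inv$ is symmetric. The inverted elements are the fixed points of the automorphism $\varphi(g)=(g^*)\inv$. We shall often use two elementary facts.
\begin{itemize}
\item A finite $2$-group acting on a set of odd size has a fixed point. Hence, if $N$ is an invariant normal subgroup of odd order, every symmetric (inverted) element of $G/N$ lifts to a symmetric (inverted) element of $G$. Applied to the Frattini subgroup, this shows that a finite $p$-group, with $p$ odd, is generated by pure elements.
\item If $\tau$ is a fixed-point-free automorphism of a finite group and $\tau^2=1$, then $\tau$ inverts every element. Hence, if a finite group has no non-trivial inverted element, then $*$ is the identity and the group is abelian.
\end{itemize}

As in \cite{BRR}, we use that $RG^+$ is spanned over $R$ by
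$$X^+=\{g+g^*: g\in G,\ g^*\ne g\}\cup\{g\in G: g^*=g\}.$$
Let $m(G)\ge0$ be the greatest common divisor of all the coefficients of all the elements $[[a,b],[c,d]]\in\Z G$ with $a,b,c,d\in X^+$. Then
$$RG^+ \text{ is Lie metabelian if and only if } n \text{ divides } m(G).$$
If $H$ is an invariant subgroup then $m(G)$ divides $m(H)$.

\begin{lem}\label{Bound}
$m(G)\le 32$.
\end{lem}

\begin{proof}
The coefficients of a product of four elements of $X^+$ lie between $0$ and $8$, because a group element chosen from each of the first three factors determines the one required from the fourth. A double bracket is a sum of four such products minus a sum of four others.
\end{proof}

\begin{lem}\label{Peirce}
Let $B$ be a ring with involution whose symmetric elements form a Lie metabelian set, and let $e$ be a symmetric idempotent. Then $uv^*=vu^*$ and $u^*v=v^*u$ for all $u,v\in eB(1-e)$.
\end{lem}

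\begin{proof}
As $[e,u+u^*]=u-u^*$, the elements $u-u^*$ and $v-v^*$ commute. Thus $uv^*+u^*v=vu^*+v^*u$. Now compare the components in $eBe$ and in $(1-e)B(1-e)$.
\end{proof}

We shall use the following known results.

\begin{trm}\label{Known}
Let $F$ be a field of characteristic $p>0$.
\begin{enumerate}
\item[(a)] If $\{\alpha+\alpha^*:\alpha\in FG\}$ is Lie metabelian then $FG$ satisfies a polynomial identity \cite{A}. In that case $G$ has a subgroup of finite index whose derived subgroup is a finite $p$-group \cite[Corollary 5.3.10]{P}.
\item[(b)] A finite non-abelian group whose irreducible complex characters have degree at most $2$ has an abelian subgroup of index $2$ or a centre of index $8$ \cite[Theorem 12.11]{I}.
\item[(c)] If $p=2$ and $F$ is algebraic over $\F_2$, the image in $\mathrm{PGL}_2(F)$ of a finite absolutely irreducible subgroup of $\mathrm{GL}_2(F)$ is either dihedral of order $2k$ with $k$ odd, or isomorphic to $\mathrm{SL}_2(2^r)$ with $r\ge2$ (Dickson; see \cite[II.8.27]{H}).
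\item[(d)] If $p\neq2$, $G$ is non-abelian and $FG^+$ is commutative, then $G$ is an SLC-group \cite{JR}.
\end{enumerate}
\end{trm}

Conversely, if $G$ is an SLC-group then every element of $X^+$ is central, being a central group element or of the form $(1+c)g$.

\section{Sufficiency condition}

Suppose first that $G$ has an invariant abelian subgroup $A$ of index $2$. For $\alpha\in\Z A$ let $\bar\alpha$ be the conjugate of $\alpha$ by any element of $G\setminus A$. This operation commutes with $*$. Let $a,b$ be symmetric elements supported on $A$, and let $u,v,w$ be symmetric elements supported on $G\setminus A$. Then $[a,u]=(a-\bar a)u$, $[u,v]\in\Z A$ and $\overline{[u,v]}=-[u,v]$. Therefore
\begin{equation}\label{Index2}
[[a,u],[b,v]]=-(a-\bar a)(b-\bar b)[u,v],\qquad [[u,v],[a,w]]=2(a-\bar a)[u,v]w .
\end{equation}
Since $\Z A$ is commutative, $RG^+$ is Lie metabelian as soon as these two expressions vanish in $RG$.

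If $G$ has type (1) then $[u,v]$ is both symmetric and anti-symmetric, so it is $0$. If $G$ has type (2) then $a=a^*=\bar a$. Let $G$ have type (3). The involution fixes one of the three non-trivial cosets of $\z(G)$, say $g^*=gz$ with $z\in\z(G)$. Take $A=\GEN{g,\z(G)}$. Both $a-\bar a$ and $[u,v]$ are supported on $g\z(G)$, where $*$ acts as multiplication by $z$. The first is symmetric and the second is anti-symmetric, so
$$(a-\bar a)[u,v]=z(a-\bar a)[u,v]=-(a-\bar a)[u,v],$$
and this product is $0$. Thus $m(G)=0$ for types (1)--(3).

If $G'=\GEN{c}$ is central of finite order then $[\Z G,\Z G]\subseteq(1-c)\Z G$, so every double bracket lies in $(1-c)^3\Z G$. If $c$ has order $3$ then $(1-c)^3=3(c^2-c)$, which settles type (4). If $c$ has order $2$ then $(1-c)^3=4(1-c)$, so $4$ divides $m(G)$ for type (7). As a group of type (7) also has type (5), it remains to show that $\F_3G^+$ is Lie metabelian for types (5) and (6).

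Put $N=\GEN{t}$, $T=t-t\inv$ and $J=T\,\F_3G$. Then $J$ is the kernel of $\F_3G\to\F_3(G/N)$, $J^3=0$, and the annihilator of $T$ is $J^2$. Symmetric elements are central modulo $J$.

For type (5), $T$ is central and anti-symmetric. The bracket of two symmetric elements has the form $T\beta$ and is anti-symmetric, so $T(\beta^*-\beta)=0$. Hence $\beta$ is symmetric modulo $J$, and therefore central modulo $J$. For two such brackets we get $[T\beta,T\beta']=T^2[\beta,\beta']\in J^3=0$.

For type (6) we use (\ref{Index2}) with $A=C_G(t)$. The elements $a-\bar a$, $b-\bar b$ and $[u,v]$ lie in $J$, so the first expression vanishes. Write $[u,v]=T\beta$ with $\beta\in\F_3A$. Now $T$ is symmetric, so $\beta$ is anti-symmetric modulo $J$. Its image in $\F_3(G/N)$ is therefore a multiple of $1-c$, where $c$ generates $(G/N)'$. The image of $w$ is symmetric and supported outside $A/N\supseteq\z(G/N)$, so it is a multiple of $1+c$. Thus $\beta w\in J$, and the second expression lies in $J^3=0$. This proves the sufficiency part of Theorem~\ref{Main}.

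\begin{proof}[Proof of Theorem~\ref{Two}(b)]
More generally, let $*$ be the classical involution of a group $G$ whose elements of order $2$ are central and whose squares lie in an elementary abelian subgroup $W$ of order $2^r\le2^7$. Then $G'\subseteq W$, and the non-central elements of $X^+$ have the form $(1+x^2)x$. A double bracket of four of them is a group element times seven factors of the form $1\pm w$ with $w\in W$. The product of these factors is $2^7$ times an idempotent of $\mathbb{Q}W$, and such an idempotent has coefficients in $2^{-r}\Z$. Hence $2^{7-r}$ divides $m(G)$.

For $Q_8\times C_4$ we can take $r=2$, so $32$ divides $m(G)$. Each of the conditions (1)--(3) implies that $*$ fixes the centre pointwise, and this is false for $Q_8\times C_4$.
\end{proof}

\section{Necessary condition}

In Subsections 4.1--4.4, $p$ is a prime, $F$ is an algebraic closure of $\F_p$, and we work with the condition
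\begin{equation}\tag{$T_p$}
\{\alpha+\alpha^*:\alpha\in FG\}\text{ is Lie metabelian.}
\end{equation}
It holds whenever $p$ divides $m(G)$, and it passes to invariant subgroups and to quotients by invariant normal subgroups. For odd $p$ it says that $FG^+$ is Lie metabelian. Let $\C_p$ be the class of groups with involution of types (0)--(3) if $p\ne3$, and of types (0)--(6) if $p=3$. We shall prove that $(T_p)$ implies $G\in\C_p$, provided that $O_2(G)=1$ when $p=2$.

\bigskip
\noindent\textbf{4.1} \underline{Finite groups without normal $p$-subgroups}
\medskip

\begin{lem}\label{Irr}
Let $G$ be a finite group satisfying $(T_p)$ and let $\rho:FG\to M_d(F)$ be an irreducible representation with $d>1$. Then $d=2$ and the ideal $\ker\rho$ is stable under $*$. In particular $\rho(g^*)$ and $\rho(g)$ have the same trace, and they are equal if $\rho(g)$ is scalar.
\end{lem}

\begin{proof}
For $k\ge2$ the algebra $M_k(F)$ is not Lie metabelian, since $[[e_{11},e_{12}],[e_{21},e_{11}]]\ne0$. Let $I=\ker\rho$ and $S=\{\rho(\alpha+\alpha^*):\alpha\in FG\}$. If $I^*\ne I$ then $\rho(I^*)=M_d(F)$, and $\rho(\alpha+\alpha^*)=\rho(\alpha)$ for $\alpha\in I^*$. Then $S=M_d(F)$, which is impossible.

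So $*$ induces an $F$-linear involution of $M_d(F)$. It is the adjoint map of a non-degenerate bilinear form which either has an orthonormal basis or is alternating. In the first case $S$ contains $s_{ij}=e_{ij}+e_{ji}$ for $i\ne j$. If $d\ge3$ then $[[s_{12},s_{23}],[s_{12},s_{13}]]=e_{21}-e_{12}\ne0$, a contradiction. In the second case $d=2k$ and, in a suitable basis, $S$ contains $\mathrm{diag}(\beta,\beta^{\mathrm{t}})$ for every $\beta\in M_k(F)$. Hence $k=1$.
\end{proof}

\begin{lem}\label{Semisimple}
Let $G$ be a finite group satisfying $(T_p)$ with $O_p(G)=1$. Then $G$ has one of the types (0)--(3). If $p$ is odd then $p$ does not divide $|G|$.
\end{lem}

\begin{proof}
We may assume that $G$ is not abelian. The irreducible representations of $G$ over $F$ have degree at most $2$, and their common kernel in $G$ is $O_p(G)=1$. For an abelian group $A$ write $\hat A=\mathrm{Hom}(A,F^\times)$. We first show that $G$ has an abelian $p'$-subgroup of index $2$.

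\emph{Case 1: $p=2$.} The group $\mathrm{SL}_2(2^r)$ has an irreducible representation of degree $2^r$ over $F$, namely the Steinberg representation. So, by Theorem~\ref{Known}(c), the image of $G$ under any irreducible representation has an abelian subgroup of odd order and index at most $2$. Hence $G$ has an abelian normal subgroup $A$ of odd order such that $G/A$ is an elementary abelian $2$-group. The Sylow $2$-subgroup of $C_G(A)$ is normal in $G$, so $C_G(A)=A$. Thus $G/A$ acts faithfully on $\hat A$, and by Clifford's theorem the orbits have length at most $2$.

The group $\hat A$ is a direct product of subgroups on which $G/A$ acts through homomorphisms to $\{\pm1\}\subseteq\Z$. If $[G:A]>2$ then two distinct non-trivial homomorphisms occur. A product of non-trivial elements of the two corresponding subgroups has an orbit of length $4$, a contradiction.

\emph{Case 2: $p$ is odd.} Let $\rho$ be irreducible of degree $2$. The group $G$ acts by conjugation on the three-dimensional space of traceless matrices. This module is reducible and self-dual, so it has a one-dimensional submodule $F\alpha$. If $\alpha$ were nilpotent, its kernel would be a line stable under $\rho(G)$. So $\alpha$ has two eigenlines, which $G$ permutes. Thus $\rho(G)$ is monomial and has order prime to $p$. It follows that $G$ is a $p'$-group. We claim that
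\begin{equation}\label{Dagger}
\text{if } L\trianglelefteq G,\ G/L \text{ is non-abelian and } gL\in\z(G/L), \text{ then } g^*\in gL .
\end{equation}
Indeed, by Lemma~\ref{Irr}, $g\inv g^*$ lies in the kernel of every non-linear irreducible representation $\rho$ of $G/L$. Comparing $\rho$ with $\lambda\rho$, we see that it also lies in the kernel of every linear character $\lambda$ of $G/L$. This proves (\ref{Dagger}).

Suppose that $G$ has no abelian subgroup of index $2$. As $G$ is a $p'$-group, its character degrees over $F$ are the complex ones. By Theorem~\ref{Known}(b), $V=G/\z(G)$ has order $8$. It has no cyclic subgroup of order $4$, so it is elementary abelian, and the commutator gives a surjection $\Lambda^2V\to G'$. Every element of $\Lambda^2V$ has the form $v\wedge w$, so a non-zero element of the kernel would give an abelian subgroup of index $2$. We may therefore identify $G'$ with $\Lambda^2V$.

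Put $f(g)=g\inv g^*$. By (\ref{Dagger}), $f$ is trivial on $\z(G)$, and $f(g)\in(g,G)$ for non-central $g$. Moreover $f(gh)=(h,g)f(g)f(h)$. So $f$ induces a map $V\to\Lambda^2V$ with
$$f(v+w)=f(v)+f(w)+v\wedge w,\qquad f(v)\wedge v=0 .$$
Expanding $f(v+w)\wedge(v+w)=0$ gives $f(v)\wedge w=f(w)\wedge v$. Thus $f(v)\wedge w$ is additive in $v$, and so $u\wedge v\wedge w=0$ for all $u,v,w\in V$. This is absurd.

In both cases $G$ has an abelian $p'$-subgroup $A$ of index $2$. We may take $A$ invariant, because there are either one or three such subgroups. Let $\sigma$ be conjugation by some $x\in G\setminus A$, and let $\sigma$ and $*$ act on $\hat A$ by composition. If $\lambda^\sigma\ne\lambda$ then $\lambda$ induces an irreducible representation of $G$, and Lemma~\ref{Irr} gives $\lambda^*+\lambda^{\sigma*}=\lambda+\lambda^\sigma$. By the independence of characters,
\begin{equation}\label{Union}
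\lambda^\sigma\ne\lambda\quad\text{implies}\quad\lambda^*\in\{\lambda,\lambda^\sigma\}.
\end{equation}
So $\hat A$ is the union of the three subgroups defined by $\lambda^*=\lambda$, by $\lambda^*=\lambda^\sigma$ and by $\lambda^\sigma=\lambda$. The last one is proper, of index $|G'|$. If the first or the second is all of $\hat A$, then $G$ has type (1) or (2). Otherwise $\hat A$ is a union of three proper subgroups, and it is well known that each then has index $2$. In this case $p$ is odd and $[A:\z(G)]=|G'|=2$. By (\ref{Dagger}) with $L=1$, the group $G$ has type (3).
\end{proof}

\medskip
\noindent\textbf{4.2} \underline{Finite $p$-groups}
\medskip

The first lemma is stated for an arbitrary ring $R$ and an arbitrary group $G$, since it is needed again in Subsection 4.5.

\begin{lem}\label{Pair}
Suppose that $RG^+$ is Lie metabelian and that $x,y\in G$ are pure. Let $\theta(\alpha)=x\alpha x\inv$, $s=y+y\inv$ and $d=\theta(s)-s$.
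\begin{enumerate}
\item Assume that $y$ lies in an abelian subgroup $A$ normalized by $x$, and that $x^4\notin A$. Then $\theta(d)^2=d^2$ if $x$ is symmetric, and $\theta(d)^2=d\,\theta^2(d)$ if $x$ is inverted.
\item If $c=y\inv\theta(y)$ commutes with $x$ and $y$ and has odd order greater than $1$, then $(c-1)^2(c^2-1)^2=0$ in $RG$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x$ is symmetric then
$$0=[[x,s],[x\inv,s]]=[dx,-\theta\inv(d)x\inv]=\theta\inv(d)^2-d^2 .$$
If $x$ is inverted then $\theta(s)$ is symmetric, so $[[x+x\inv,s],[x+x\inv,\theta(s)]]=0$. The component of this element on the coset $Ax^2$ is $[dx,\theta(d)x]=(d\,\theta^2(d)-\theta(d)^2)x^2$.

(2) Take $A=\GEN{y,c}$. As $c^4\ne1$, we have $x^4\notin A$ and $y^4\notin\GEN{c}$. Also $\theta^i(d)=(c-1)(c^iy-c^{-i-1}y\inv)$. The component of $\theta(d)^2-d^2$ on $y^2\GEN{c}$ is $(c-1)^2(c^2-1)y^2$, while $\theta(d)^2-d\,\theta^2(d)=c^{-3}(c-1)^2(c^2-1)^2$. Now apply (1).
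\end{proof}

In the next proof, the reduction to $|P'|=9$ and the division by nilpotency class parallel \cite[Lemma 1]{B}, which treats anti-symmetric elements for the classical involution.

\begin{lem}\label{PGroup}
Let $p$ be odd and let $P$ be a finite non-abelian $p$-group with an involution such that $FP^+$ is Lie metabelian. Then $p=3$ and $|P'|=3$.
\end{lem}

\begin{proof}
If $L\neq1$ is an invariant normal subgroup of $P$, then $L/(L,P)L^p$ has a hyperplane stable under $*$. So $L$ contains an invariant normal subgroup of $P$ with index $p$ in $L$. Hence $P$ has a quotient whose derived subgroup has order $p$ and, if $|P'|>p$, one whose derived subgroup has order $p^2$.

If $c$ is a $p$-element, the equality in Lemma~\ref{Pair}(2) says that $(c-1)^4=0$ in $FP$, which forces $c$ to have order $3$. Applying this to two non-commuting pure elements of the first quotient, we get $p=3$. It remains to exclude $|P'|=9$.

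\emph{Case 1: $P'$ is central.} It is generated by commutators of pure elements, so $P'\cong C_3\times C_3$ by the previous paragraph. In particular $\Phi(P)\subseteq\z(P)$. Let $J$ be the kernel of $FP\to F(P/P')$. Then
$$\bigoplus_k J^k/J^{k+1}\cong F(P/P')[\xi,\eta]/(\xi^3,\eta^3),$$
where $\xi$ and $\eta$ are the classes of $c_1-1$ and $c_2-1$ for any basis $c_1,c_2$ of $P'$. Since $[J^i,J^j]\subseteq J^{i+j+1}$, the Lie bracket induces a Poisson bracket on this commutative algebra. It is linear over $F[\xi,\eta]$ and satisfies $\{g,h\}=\beta(g,h)gh$, where $\beta(g,h)\in\F_3\xi+\F_3\eta$ is the class of $(g,h)-1$. Double Poisson brackets of images of symmetric elements vanish. With $s_g=g+g\inv$ and $k_g=g-g\inv$ we have
$$\{s_g,s_h\}=\beta(g,h)k_gk_h,\qquad \{k_g,k_h\}=\beta(g,h)s_gs_h,\qquad \{s_g,k_h\}=\beta(g,h)k_gs_h .$$

Suppose that there are pure elements $x,y,z$ such that $\beta(x,y)$ and $\beta(x,z)$ are independent. We may call these $\xi$ and $\eta$. Then
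$$\{\{s_x,s_y\},\{s_x,s_z\}\}=\xi\eta\bigl(\eta\,k_xs_xk_ys_z-\xi\,k_xs_xs_yk_z+\beta(y,z)\,k_x^2s_ys_z\bigr).$$
The coefficient of $\xi\eta^2$ is $k_xs_z(s_xk_y+\mu k_xs_y)$ for some $\mu\in\F_3$. The elements $x,y,z$ are independent modulo $\z(P)$, so this coefficient has non-zero image in $F(P/\z(P))$, a contradiction.

So there is no such triple. Choose pure elements $x,y,z,w$ such that $\xi=\beta(x,y)$ and $\eta=\beta(z,w)$ are independent. Then $\beta(x,z)\in\F_3\xi\cap\F_3\eta=0$, and in the same way both $x$ and $y$ commute with both $z$ and $w$. Hence $s_ys_z$ is symmetric in $FP$, and
$$\{\{s_x,s_ys_z\},\{s_z,s_w\}\}=\xi\eta\{k_xk_ys_z,k_zk_w\}=\xi\eta^2k_xk_yk_z^2s_w .$$
This is not $0$, because $x,y,z,w$ are independent modulo $\z(P)$. Again we have a contradiction.

\emph{Case 2: $P'$ is not central.} Then $Z=(P',P)$ is central of order $3$, and $C=C_P(P')$ is invariant of index $3$. Choose a pure element $x\notin C$. By the three subgroups lemma, $x$ is not central modulo $Z$. As $P=\GEN{x}C$, there is a pure element $y\in C$ with $c=y\inv xyx\inv\notin Z$. In the notation of Lemma~\ref{Pair}, $\theta(y)=yc$ and $\theta(c)=cz$ with $1\ne z\in Z$.

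The subgroup $A=\GEN{y,P'}\subseteq C$ is abelian and normal, $x^4\notin A$ and $y^4\notin P'$. The component of $d$ on $yP'$ is $y(c-1)$. Compare the components on $y^2P'$ in Lemma~\ref{Pair}(1). If $x$ is symmetric we get $c^2(cz-1)^2=(c-1)^2$, that is,
$$c(c^3z^2-1)+(c^3z-1)=0 .$$
Since $c^3\in Z$, this gives $c^3z^2=1=c^3z$. If $x$ is inverted we get $(cz-1)^2=z(c-1)(cz^2-1)$, and the components on $c^2Z$ give $z^2=z^3$. Either way $z=1$, a contradiction.
\end{proof}

\begin{lem}\label{Tensor}
Let $p$ be odd and let $P$ be a finite $p$-group with an involution other than the identity. Let $M=M_2(F)$ carry an $F$-linear involution, and suppose that $(M\otimes_F FP)^+$ is Lie metabelian. Then $M^+=F$ and $p=3$. Moreover, the inverted elements of $P$ form a central subgroup $N$ of order $3$, and $*$ is the identity on $P/N$.
\end{lem}

\begin{proof}
Up to conjugation, the involution of $M$ is the transpose or the symplectic involution. In the first case, Lemma~\ref{Peirce} with $e=e_{11}\otimes1$, $u=e_{12}\otimes1$ and $v=e_{12}\otimes g$ gives $g^*=g$ for all $g\in P$, contrary to the hypothesis. So $M^+=F$ and the traceless matrices are anti-symmetric.

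Choose traceless matrices $i,j$ with $i^2=j^2=1$ and $ij=-ji$, and put $l=ij$. Let $k,k'\in FP$ be anti-symmetric and let $s\in FP$ be symmetric. The following double brackets involve only symmetric elements:
\begin{align*}
[[j\otimes k,l\otimes k],[i\otimes k',l\otimes k']]&=-4\,l\otimes(k^2k'^2+k'^2k^2),\\
[[1\otimes s,i\otimes k],[1\otimes s,j\otimes k]]&=2\,l\otimes[s,k]^2 .
\end{align*}
So both are $0$. The inverted elements form a subgroup $N\ne1$. The first equality gives $(t-t\inv)^2(t'-t'^{-1})^2=0$ for commuting $t,t'\in N$. Hence $N$ has exponent $3$ and no subgroup $C_3\times C_3$. Thus $p=3$ and $N=\GEN{t}$ has order $3$.

If $t$ is not central then $c=(t,y)\ne1$ for some symmetric $y\in P$. By Lemma~\ref{PGroup}, $c$ is central of order $3$. Then $[y,t-t\inv]=(1-c)y(t+c\inv t\inv)$. The last factor has augmentation $2$, so it is a unit of the local ring $FP$. Hence $[y,t-t\inv]^2\ne0$, which contradicts the second equality. Finally, $P/N$ has no non-trivial inverted element, so $*$ is the identity on it.
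\end{proof}

\medskip
\noindent\textbf{4.3} \underline{Finite groups in odd characteristic}
\medskip

\begin{lem}\label{Finite}
If $p$ is odd and $G$ is a finite group satisfying $(T_p)$, then $G\in\C_p$.
\end{lem}

\begin{proof}
Let $P=O_p(G)$. By Lemma~\ref{Semisimple} and the Schur--Zassenhaus theorem, $G=P\rtimes H$ with $H$ a $p'$-group of one of the types (0)--(3). The number of complements of $P$ is a power of $p$, so we may take $H$ invariant. By Lemma~\ref{Irr}, each non-commutative simple component of $FH$ is isomorphic to $M_2(F)$ and is stable under $*$.

Suppose first that $G=P\times H$. If $H$ is abelian then $G$ has type (0), or $p=3$ and $G$ has type (4), by Lemma~\ref{PGroup}. If $*$ is the identity on $P$ then $G$ has the same type as $H$. Otherwise we apply Lemma~\ref{Tensor} to $M\otimes FP$ for every non-commutative component $M$ of $FH$. It shows that $FH^+$ is commutative, so $H$ is an SLC-group. It also shows that $p=3$ and that $G$ has type (5).

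From now on $H$ acts non-trivially on $P$. Write ${}^hX=hXh\inv$. Let $\mathcal{M}$ be the sum of the non-trivial isotypic components of the $H$-module $FP$, and let $e_1=|H|\inv\sum_{h\in H}h$. For $X\in\mathcal{M}$ we have $e_1Xe_1=0$, so $e_1X\in e_1FG(1-e_1)$. Lemma~\ref{Peirce} gives $X^*e_1Y=Y^*e_1X$ for $X,Y\in\mathcal{M}$. Comparing the components on the cosets $Ph$, we obtain
\begin{equation}\label{Key}
X^*\cdot{}^hY=Y^*\cdot{}^hX\qquad(X,Y\in\mathcal{M},\ h\in H).
\end{equation}

\textbf{Claim 1}. $K=C_H(P)$ has index $2$ in $H$.

As $K$ is also the centralizer in $H$ of $P/\Phi(P)$, we may assume for this claim that $P$ is elementary abelian. Let $I$ be the augmentation ideal of $FP$. For $k<p$, the quotient $I^k/I^{k+1}$ is the $k$-th symmetric power of $I/I^2\cong F\otimes_{\Z} P$. The image $W$ of $\mathcal{M}$ in $I/I^2$ is $F\otimes_{\Z}(P,H)\ne0$. For $X,Y\in W$, equality (\ref{Key}) holds in the symmetric square.

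If $X$ and $Y$ are independent, unique factorization of quadratic forms shows that ${}^hX$ is a multiple of $X^*$. This holds for every $h$, including $h=1$. So every non-zero vector of $W$ spans an $H$-submodule, and this is also clear if $\dim W=1$. Hence $H$ acts on $W$ through a non-trivial character $\chi:H\to\F_p^\times$, and $K=\ker\chi$.

Suppose that $\chi^2\ne1$, so that $p\ge5$. Choose $X\in I\setminus I^2$ with ${}^hX=\chi(h)X$ for all $h$. Then $X^2\in\mathcal{M}$, and (\ref{Key}) gives $\chi(h)^2X^*X^2=\chi(h)(X^*)^2X$ for all $h$. Since $X^*X^2\notin I^4$, comparison with $h=1$ yields $\chi=1$. This contradiction proves the claim.

Let $\chi:H\to\{\pm1\}$ have kernel $K$. Fix $x\in H\setminus K$ and let $\sigma$ be conjugation by $x$ on $P$ and on $K$. On $P$ it has order $2$ and commutes with $*$, and $\mathcal{M}=\{X\in FP: X^\sigma=-X\}$. There is a non-trivial pure element of $P/\Phi(P)$ that $\sigma$ sends to its inverse. The fixed point argument of Section 2 lifts it to a pure element $t\ne1$ of $P$ with $t^\sigma=t\inv$. Put $T=t-t\inv$. Then $T^*=\pm T$, $hT=\chi(h)Th$ for $h\in H$, and $T^2=t^2-2+t^{-2}\ne0$.

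\textbf{Claim 2}. $P$ is abelian, and on $P$ the involution is either the identity or $\sigma$.

Let $g\in P$ be fixed by both $\sigma$ and $\varphi$. Taking $X=T$, $Y=Tg$ and $h=1$ in (\ref{Key}), we get $T^2g=g\inv T^2$. The only $\sigma$-fixed elements in the supports of the two sides are $g$ and $g\inv$ respectively. So $g=1$. Hence $\sigma$ is fixed-point-free on $C_P(\varphi)$ and on $C_P(\sigma\varphi)$, and it sends every element of these subgroups to its inverse.

Suppose that $1\ne t_1\in C_P(\varphi)$ and $1\ne t_2\in C_P(\sigma\varphi)$. Then $t_1$ is inverted and $t_2$ is symmetric. Thus $\GEN{t_1}\cap\GEN{t_2}=1$, and $Q=\GEN{t_1,t_2}$ is not cyclic. With $T_i=t_i-t_i\inv$, equality (\ref{Key}) gives $-T_1T_2=T_2T_1$. So $2T_1T_2=0$ in $F(Q/\Phi(Q))$. This is false, because $t_1,t_2$ map to a basis of $Q/\Phi(Q)$. Therefore $\varphi$ or $\sigma\varphi$ is fixed-point-free on $P$, and the claim follows.

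\textbf{Claim 3}. $K$ is abelian.

Otherwise $H$ has an irreducible representation $\rho$ of degree $2$ whose restriction to $K$ is irreducible. Then $\chi\rho$ is not equivalent to $\rho$. Let $e$ and $e'$ be the primitive central idempotents of $FH$ belonging to $\rho$ and $\chi\rho$. We have $e^*=e$, $Te=e'T$ and $ee'=0$. For $k\in K$, Lemma~\ref{Peirce} with $u=eT$ and $v=ekT$ gives $T^2(k-k^*)e=0$. Hence $\rho(k)=\rho(k^*)$ for all $k\in K$. As $*$ reverses products, $\rho(K)$ is abelian, a contradiction.

Thus $A=P\times K$ is an invariant abelian subgroup of index $2$ in $G$. For $\lambda\in\hat K$, let $e_\lambda$ be the corresponding primitive idempotent of $FK$.

\textbf{Claim 4}. If $\lambda^\sigma=\lambda$ then $\lambda^*=\lambda$.

Otherwise $e_\lambda$ is central in $FG$ and $e_\lambda e_\lambda^*=0$. Then $\alpha=e_\lambda(\alpha+\alpha^*)$ for every $\alpha\in e_\lambda FG$, so $e_\lambda FG$ is Lie metabelian. However, $e_\lambda[[T,x],[Tx,x]]=-8T^2e_\lambda x^3\ne0$. This proves the claim.

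By Claim 4 and (\ref{Union}), $\hat K$ is the union of the two subgroups defined by $\lambda^*=\lambda$ and by $\lambda^*=\lambda^\sigma$. So on $K$, too, the involution is the identity or $\sigma$. If the same alternative holds on $P$ and on $K$, then $G$ has type (1) or (2). Assume that this is not so. Then $\sigma$ is non-trivial on $K$, and $*$ is the identity on one of $P$, $K$ and equals $\sigma$ on the other.

Take any $\lambda$ with $\lambda^\sigma\ne\lambda$, and put $\varepsilon=e_\lambda+e_{\lambda^\sigma}$ and $\delta=e_\lambda-e_{\lambda^\sigma}$. Then $\varepsilon$ is a symmetric central idempotent of $FG$ and $M=\varepsilon FH\cong M_2(F)$. Also $\delta^2=\varepsilon$, and $\delta$ commutes with $A$ and anticommutes with $x$. Write $X\in FP$ as $X_0+X_1$ with $X_0^\sigma=X_0$ and $X_1^\sigma=-X_1$. The map
$$\psi(X)=\varepsilon X_0+\delta X_1$$
is an injective algebra homomorphism $FP\to\varepsilon FG$ whose image commutes with $M$. Counting dimensions, we get $\varepsilon FG=M\otimes\psi(FP)$.

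We have $\delta^*=\delta$ if $*$ is the identity on $K$, and $\delta^*=-\delta$ if it is $\sigma$ on $K$. In both cases $\psi(X)^*=\psi(X^\sigma)$. So Lemma~\ref{Tensor} applies to $P$ with the involution $\sigma$. It gives $M^+=F\varepsilon$ and $p=3$. It also shows that the elements of $P$ which $\sigma$ sends to their inverses form the subgroup $\GEN{t}$, of order $3$, and that $\sigma$ is trivial on $P/\GEN{t}$.

As $\delta\notin F\varepsilon$, we must have $\delta^*=-\delta$, so $*$ is the identity on $P$. Every non-commutative component of $FH$ arises from some $\lambda$ as above. Hence $FH^+$ is commutative and $H$ is an SLC-group. Therefore $G/\GEN{t}\cong(P/\GEN{t})\times H$ is an SLC-group, $t^*=t$ and $C_G(t)=A$. That is, $G$ has type (6).
\end{proof}

\medskip
\noindent\textbf{4.4} \underline{Arbitrary groups}
\medskip

\begin{lem}\label{Infinite}
Let $G$ satisfy $(T_p)$, and assume that $O_2(G)=1$ if $p=2$. Then $G\in\C_p$.
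\end{lem}

\begin{proof}
Each type is defined by first-order conditions, once a symbol for $A$ or for $t$ is added. So $\C_p$ is closed under ultraproducts.

It is also closed under invariant subgroups. For types (0)--(4), an invariant subgroup is abelian or of the same type. Similarly, an invariant subgroup of an SLC-group is abelian or SLC. Let $H$ be an invariant subgroup of a group of type (5) or (6), and let $N=\GEN{t}$. If $t\notin H$ then $H$ embeds in an SLC-group, so it has type (0) or (3). If $t\in H$ and $H/N$ is not abelian, the type is preserved. Suppose that $t\in H$ and that $H/N$ is abelian but $H$ is not. In the case of type (5), $H$ has type (4). In the case of type (6), $C_H(t)$ is abelian of index $2$ in $H$, and each $a\in C_H(t)$ has central image in the SLC-group. So $a^*=at^i$ for some $i$. Then $a=a^{**}=at^{2i}$, so $a^*=a$ and $H$ has type (1).

Let $E$ be a finite subset of $G$. We shall find an invariant subgroup $H\supseteq E$ and an invariant normal subgroup $K$ of $H$ such that $H/K\in\C_p$ and $K\cap E\subseteq\{1\}$. This suffices, because $G$ then embeds, with its involution, in an ultraproduct of the groups $H/K$.

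Take a finitely generated invariant subgroup $H\supseteq E$. If $p=2$, the normal closure in $G$ of each $g\in E\setminus\{1\}$ contains an element that is not a $2$-element. By adding finitely many generators we may therefore assume that $O_2(H)\cap E\subseteq\{1\}$. By Theorem~\ref{Known}(a), $H$ has a subgroup of finite index with finite derived subgroup. That subgroup is finitely generated, so its centre has finite index. Hence $H$ has an invariant normal subgroup $L$ of finite index which is free abelian of finite rank.

Let $L_k=L^{3^k}$ for $k\ge0$. Put $K_k=L_k$ if $p$ is odd, and define $K_k$ by $K_k/L_k=O_2(H/L_k)$ if $p=2$. The $K_k$ form a descending chain, and $H/K_k\in\C_p$ by Lemmas~\ref{Semisimple} and \ref{Finite}. If $p$ is odd then $\bigcap_kK_k=1$. If $p=2$ then $K_k\cap L=L_k$. So $\bigcap_kK_k$ embeds in the $2$-group $K_0/L$ and lies in $O_2(H)$. In both cases $K=K_k$ is as required for large $k$.
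\end{proof}

\medskip
\noindent\textbf{4.5} \underline{The characteristic of $R$}
\medskip

\begin{lem}\label{Char}
Let $G$ have type (4), (5) or (6). Then either $m(G)$ divides $3$, or $G$ has type (7) and $m(G)$ divides $12$.
\end{lem}

\begin{proof}
For an element $t$ of order $3$ we have
\begin{equation}\label{Three}
(t-1)^2(t^2-1)^2=(t-t\inv)^4=3(2-t-t\inv).
\end{equation}

\emph{Type (4).} For $g\in G$, the image of $gg^*$ in $G/G'$ is symmetric and that of $g\inv g^*$ is inverted. Both lift to pure elements, so $g^2$ lies in the subgroup generated by $G'$ and the pure elements. Since $(g^2,h^2)=(g,h)^4=(g,h)$, this subgroup is not abelian. Hence there are two pure elements that do not commute. Lemma~\ref{Pair}(2) for $R=\Z/m(G)\Z$, together with (\ref{Three}), shows that $m(G)$ divides $3$.

\emph{Type (5).} Let $N=\GEN{t}$. If $N\subseteq G'$ then $G'$ is cyclic of order $6$, and it is central. The squares of $G$ then generate an invariant subgroup with derived subgroup $N$. This subgroup has type (4), so $m(G)$ divides $3$.

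Otherwise $G'=\GEN{c}$ has order $2$. The map $g\mapsto g\inv g^*G'$ is a homomorphism from $G$ to $NG'/G'$, and it is bijective on $N$. Its kernel $H$ is an invariant normal complement of $N$, so $G$ has type (7). Choose non-commuting $h,k\in H$ and put $\omega=t+ct\inv$. For non-central $g\in H$ we have $\omega g=tg+(tg)^*\in X^+$. As $(1-c)\omega=(1-c)(t-t\inv)$, we get
$$[[\omega h,\omega k],[\omega h,\omega hk]]=\omega^4(1-c)^3\,hkh^2k=12(1-c)(2-t-t\inv)\,hkh^2k .$$
So $m(G)$ divides $12$.

\emph{Type (6).} Let $N=\GEN{t}$ and $A=C_G(t)$. Here $G'=N\times\GEN{c}$, where $c$ is central and symmetric of order $2$. For $g\in G\setminus A$, the map $h\mapsto ch^*$ permutes the coset $gN$ and its square is the identity, so it has a fixed point. Hence there are $x,y\in G\setminus A$, not commuting modulo $N$, with $x^*=cx$ and $y^*=cy$. Then $(xy)^*=yx=ct^ixy$ for some $i$. Applying $*$ again gives $t^{2i}=1$, so $yx=cxy$.

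With $\omega=t+ct\inv$, the elements $u=\omega x=tx+(tx)^*$ and $v=\omega y$ lie in $X^+$, and $\bar\omega=c\omega$. Thus $[u,v]=c\omega^2(1-c)xy=-(1-c)(t-t\inv)^2xy$. By (\ref{Index2}) and (\ref{Three}),
$$[[t,u],[t,v]]=3(1-c)(2-t-t\inv)xy .$$
So $m(G)$ divides $3$.
\end{proof}

We can now complete the proofs of the theorems. If $n$ is a power of $2$ and $RG^+$ is Lie metabelian, then $G/O_2(G)$ satisfies $(T_2)$ and has no non-trivial normal $2$-subgroup. So Theorem~\ref{Two}(a) follows from Lemma~\ref{Infinite}.

Finally, let $R$ and $G$ be as in Theorem~\ref{Main}. Suppose that $RG^+$ is Lie metabelian, so that $n$ divides $m(G)$, and that $G$ has none of the types (1)--(3). By Lemma~\ref{Infinite}, no prime $p\ge5$ divides $m(G)$. In particular $m(G)\ne0$, and so $n\le32$ by Lemma~\ref{Bound}. If $3$ does not divide $n$, then $n$ is a power of $2$ dividing $32$. The hypothesis then gives $O_2(G)=1$, which contradicts Theorem~\ref{Two}(a). So $3$ divides $n$, and $G$ has type (4), (5) or (6) by Lemma~\ref{Infinite}. By Lemma~\ref{Char}, either $n=3$, or $n\in\{6,12\}$ and $G$ has type (7). This proves Theorem~\ref{Main}.

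\end{document}
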